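\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\setlist{noitemsep}

\title{L\'evy groups of measurable maps and non-singular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-trivial compact connected Lie group and let $0<s<1/2$. We show that the Polish group $H^{s}(K)$ of maps of Sobolev class $H^{s}$ from $[0,1]$ into $K$ is a L\'evy group, and that it admits a non-trivial non-singular Borel action if and only if $s>1/4$. In that case the action can be chosen ergodic and essentially free. This answers a question of Glasner, Tsirelson and Weiss.
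\end{abstract}

\maketitle

\section{Introduction}

This note is about groups of measurable maps and the measure classes preserved by their actions. Recall that a Polish group is a \emph{L\'evy group} if it contains an increasing sequence of compact subgroups whose union is dense and whose Haar measures concentrate (Definition~\ref{definition:levy}). A Borel action of a Polish group on a standard probability space $(X,\mu)$ is \emph{non-singular} if $\mu$ is quasi-invariant, that is, equivalent to each of its translates. The action is \emph{trivial} if almost every point is fixed by the whole group.

Let $K$ be a compact connected Lie group, realized as a group of unitary matrices. For $0<s<1$, we denote by $H^{s}(K)$ the set of all measurable maps $g \colon [0,1] \to K$, taken modulo null sets, such that
\[
\int_{0}^{1}\!\!\int_{0}^{1} \frac{|g(t)-g(t')|^{2}}{|t-t'|^{1+2s}} \, dt \, dt' < \infty .
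\]
With pointwise multiplication and the topology of the Sobolev norm, $H^{s}(K)$ is a Polish group. It lies between the group $H^{1}(K)$ of finite energy paths and the group $L^{0}(K)$ of all measurable maps.

Glasner, Tsirelson and Weiss proved that every probability measure preserving Borel action of a L\'evy group is trivial~\cite[Theorem~1.1]{GTW}. They asked whether a L\'evy group can have a non-trivial non-singular Borel action~\cite[Question~1.2]{GTW}. The following theorem answers their question in the affirmative.

\begin{thm}\label{theorem:main}
Let $K$ be a non-trivial compact connected Lie group and let $0<s<1/2$. Then $H^{s}(K)$ is a L\'evy group, and the following are equivalent.
\begin{enumerate}
\item[$(1)$] $s>1/4$.
\item[$(2)$] Some compact $H^{s}(K)$-space carries a quasi-invariant regular Borel probability measure which is not supported on the set of fixed points.
\item[$(3)$] $H^{s}(K)$ admits a non-trivial non-singular Borel action.
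\item[$(4)$] Some compact metrizable $H^{s}(K)$-space carries an ergodic quasi-invariant Borel probability measure for which almost every point has trivial stabilizer.
\end{enumerate}
\end{thm}

L\'evy groups were introduced by Gromov and Milman~\cite{GM}, who proved that they are extremely amenable. Glasner~\cite{glasner} and, independently, Furstenberg and Weiss showed that $L^{0}(\mathbb{T})$ is a L\'evy group. The theorem of Glasner, Tsirelson and Weiss led to the notion of whirly amenability~\cite{pestov10}, which Pestov and Schneider~\cite{PS} established for $L^{0}(\Gamma)$ whenever $\Gamma$ is an amenable topological group; see~\cite{HS} for recent related work. At the other end of the scale, $H^{1}(K)$ is amenable by a theorem of Pestov~\cite{pestov23}, but it is not extremely amenable, as it maps onto $K$.

The closest earlier result on the question that we know of pointed towards a negative answer. Avraham-Re'em and Roy~\cite{AR} showed that a continuous action of a L\'evy group on a Polish space is trivial as soon as it preserves a locally finite measure; see also Hoareau and Le~Ma\^itre~\cite{HL}. We shall see in Proposition~\ref{proposition:L0} that the groups $L^{0}(\Gamma)$, for $\Gamma$ amenable and Polish, have no non-trivial non-singular Borel actions either.

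The construction behind Theorem~\ref{theorem:main} (see Section~\ref{section:final}) starts by cutting the interval into Cantor sets of dimension $1/2$. The condition $s>1/4$ then enters twice. It allows us to restrict an element of $H^{s}(K)$ to \emph{every} one of these sets, which yields an action on points. It also makes the restriction to \emph{almost every} one of them regular enough to preserve a measure class. The first step is an elementary case of the trace theorems for fractal sets~\cite{JW}. The second uses a broadcasting process on a tree, of the kind studied in~\cite{EKPS,PeSt}, and an entropy estimate in the spirit of Kakutani~\cite{kakutani}. For $s \leq 1/4$ we combine the regularization of Lasry and Lions~\cite{LL} with an inequality on the circle. The L\'evy property follows from the spectral gap method of~\cite{GM}.

\section{Preliminaries}

In this section we set up notation and collect the basic facts needed about Sobolev groups and quasi-invariant measures.

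\subsection{Notation}
Throughout, $K \leq \mathrm{U}(N)$ is non-trivial, closed and connected, and $|\cdot|$ is the Hilbert--Schmidt norm on $M \defeq M_{N}(\mathbb{C})$. Removing a trivial summand from the representation does not affect distances in $K$. So we assume that $K$ fixes no non-zero vector, that is, $\int_{K} z \, dz = 0$. We fix $0<s<1/2$ and put $q \defeq 4^{s}$. Thus
\[
1<q<2, \qquad \text{and} \qquad s>1/4 \iff q^{2}>2 .
\]
The letter $C$ stands for positive constants depending only on $s$ and $K \leq \mathrm{U}(N)$. We write $\lambda$ for Lebesgue measure and $\|\cdot\|$ for the total variation norm of measures.

\subsection{Sobolev norms}
For $n \geq 0$, let $\D_{n}$ be the partition of $[0,1)$ into $4^{n}$ intervals of equal length, and let $E_{n}$ be the corresponding conditional expectation. A function constant on each member of $\D_{n}$ is a \emph{step function of level $n$}. For a square integrable function $f$ with values in $M$ or in $\mathbb{R}$, let
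\[
[f]^{2} \defeq \sum\nolimits_{n \geq 0} q^{2n}\|f-E_{n}f\|_{2}^{2}, \qquad \|f\|_{s}^{2} \defeq \|f\|_{2}^{2}+[f]^{2} .
\]
Since $q>1$, every step function $f$ of level $n$ satisfies
\begin{equation}\label{eq:bernstein}
\|f\|_{s} \leq Cq^{n}\|f\|_{2} .
\end{equation}

It is classical that $\|\cdot\|_{s}$ is equivalent to the usual norm of $H^{s}$. We recall why. From $\|f-E_{n}f\|_{2}^{2} = \frac{4^{n}}{2}\sum_{I \in \D_{n}}\iint_{I\times I}|f(t)-f(t')|^{2}\,dt\,dt'$ we get
\begin{equation}\label{eq:kernel}
[f]^{2} = \iint |f(t)-f(t')|^{2}\kappa(t,t')\,dt\,dt'
\end{equation}
with a kernel $0 \leq \kappa(t,t') \leq C|t-t'|^{-1-2s}$. Conversely, write $d_{n} \defeq E_{n}f-E_{n-1}f$. For $0<h\leq 4^{-m}$ one has $\|d_{n}(\cdot+h)-d_{n}\|_{L^{2}[0,1-h]} \leq 2\min\{1,2^{n-m}\}\|d_{n}\|_{2}$, so
\[
q^{m}\|f(\cdot+h)-f\|_{L^{2}[0,1-h]} \leq 2\sum\nolimits_{n \geq 1}\min\{1,2^{n-m}\}q^{m-n}\cdot q^{n}\|d_{n}\|_{2}.
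\]
As $1<q<2$, the right-hand side is the convolution of $(q^{n}\|d_{n}\|_{2})_{n}$ with a summable sequence. Young's inequality now bounds the double integral from the introduction by $C[f]^{2}$.

\subsection{Sobolev groups}
From now on, $G \defeq H^{s}(K)$. This is a closed subset of a separable Hilbert space, and inversion is an isometry of it. Multiplication is well defined and continuous by~\eqref{eq:kernel}, the identity
\[
(gh)(t)-(gh)(t') = (g(t)-g(t'))h(t)+g(t')(h(t)-h(t'))
\]
and dominated convergence. So $G$ is a Polish group. Let $G_{n} \cong K^{4^{n}}$ be the compact subgroup of step functions of level $n$, and let $m_{n}$ be its Haar probability measure.

\begin{lem}\label{lemma:density}
For every $g \in G$ there exist $g_{n} \in G_{n}$ $(n \geq 0)$ such that $g_{n} \to g$ in $G$ and $\sum_{n \geq 1} q^{2n}\|g_{n}-g_{n-1}\|_{2}^{2}<\infty$.
\end{lem}

\begin{proof}
On each $I \in \D_{n}$, let the value of $g_{n}$ be a point of $K$ nearest to the value of $E_{n}g$. Then $|g_{n}-E_{n}g| \leq |g-E_{n}g|$ pointwise, so $\|g-g_{n}\|_{2} \leq 2\|g-E_{n}g\|_{2}$. This gives the convergence of the series. Moreover,
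\begin{align*}
[g-g_{n}]^{2} &\leq \sum\nolimits_{j<n}q^{2j}\|g-g_{n}\|_{2}^{2}+\sum\nolimits_{j \geq n}q^{2j}\|g-E_{j}g\|_{2}^{2} \\
&\leq C\sum\nolimits_{j \geq n}q^{2j}\|g-E_{j}g\|_{2}^{2} \to 0. \qedhere
\end{align*}
\end{proof}

\subsection{Quasi-invariant measures}\label{subsection:quasi}
Let $P$ be a Polish group. A \emph{compact $P$-space} is a non-empty compact Hausdorff space $X$ with a continuous action of $P$. A quasi-invariant probability measure $\mu$ on $X$ is \emph{ergodic} if $\mu(S) \in \{0,1\}$ for every Borel set $S$ such that $\mu(gS \mathbin{\triangle} S)=0$ for all $g \in P$. The group $P$ is \emph{whirly amenable} if on every compact $P$-space invariant regular Borel probability measures exist and all of them are supported on the set of fixed points.

For $f \in \mathrm{C}(X)$, the map $g \mapsto f(g\,\cdot)$ is norm continuous. Hence the translates of $f$ generate a separable algebra, and $f$ factors through a metrizable factor of $X$. So, in proving that all quasi-invariant measures on compact $P$-spaces are supported on fixed points, we may assume that $X$ is metrizable. We will use the following standard fact.

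\begin{lem}\label{lemma:continuity}
Let $P$ be a Polish group and $\mu$ a quasi-invariant Borel probability measure on a compact metrizable $P$-space. For every probability measure $\nu \ll \mu$, we have $\|g\nu-\nu\| \to 0$ as $g \to e$.
\end{lem}

\begin{proof}
Let $\eta>0$. The set $F \defeq \{g \in P \mid \|g\nu-\nu\| \leq \eta\}$ is closed, because the norm is weak* lower semicontinuous. The orbit of $\nu$ lies in the separable space $L^{1}(\mu)$, so countably many left translates of $F$ cover $P$. By Baire's theorem, $F^{-1}F$ is a neighbourhood of $e$. Every $g \in F^{-1}F$ satisfies $\|g\nu-\nu\| \leq 2\eta$.
\end{proof}

\section{Concentration of measure and fixed points}

In this section we prove the L\'evy property, and then the results that force a quasi-invariant measure onto the set of fixed points.

\begin{definition}[\cite{GM}]\label{definition:levy}
A Polish group $P$ is a \emph{L\'evy group} if there are compact subgroups $P_{0} \leq P_{1} \leq \ldots$ with dense union whose Haar probability measures $\pi_{n}$ have the following property: whenever $S_{n} \subseteq P_{n}$ are Borel sets with $\liminf \pi_{n}(S_{n})>0$, one has $\pi_{n}(US_{n}) \to 1$ for every open neighbourhood $U$ of $e$.
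\end{definition}

\begin{prop}\label{proposition:levy}
$G$ is a L\'evy group. In particular, $G$ is whirly amenable.
\end{prop}

\begin{proof}
The union of the subgroups $G_{n}$ is dense by Lemma~\ref{lemma:density}. The Euclidean distance on $G_{n} \cong K^{4^{n}} \subseteq M^{4^{n}}$ is $d(x,y)=2^{n}\|x-y\|_{2}$. By~\eqref{eq:bernstein},
\begin{equation}\label{eq:comparison}
\|xy^{-1}-1\|_{s} \leq C(q/2)^{n}d(x,y) \qquad (x,y \in G_{n}).
\end{equation}
Since $K$ is a compact connected Riemannian manifold, it satisfies a Poincar\'e inequality, and all of its powers satisfy it with the same constant (see~\cite{ledoux}). So $\Var_{m_{n}}(F) \leq C$ for every $1$-Lipschitz function $F$ on $(G_{n},d)$. Taking $F \defeq d(\cdot,S_{n})$ for a non-empty Borel set $S_{n} \subseteq G_{n}$, we obtain
\[
r^{2}\,m_{n}(S_{n})\,m_{n}(\{F \geq r\}) \leq \tfrac{1}{2}\iint (F(x)-F(y))^{2}\,dm_{n}(x)\,dm_{n}(y) \leq C \qquad (r>0).
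\]
If $U$ contains $\{g \in G \mid \|g-1\|_{s}<\epsilon\}$, then this and~\eqref{eq:comparison} give
\[
m_{n}(S_{n})\,m_{n}(G_{n}\setminus US_{n}) \leq C\epsilon^{-2}(q/2)^{2n} \to 0 .
\]
The second assertion follows from~\cite{GM} and~\cite[Theorem~1.1]{GTW}; see also~\cite[Theorem~3.9]{PS}.
\end{proof}

For groups of the form $L^{0}(\Gamma)$, one can pass from invariant to quasi-invariant measures by means of small subgroups.

\begin{prop}\label{proposition:L0}
Let $\Gamma$ be an amenable Polish group. Every quasi-invariant regular Borel probability measure $\mu$ on a compact $L^{0}(\Gamma)$-space $X$ is supported on the set of fixed points.
\end{prop}

\begin{proof}
We may assume that $X$ is metrizable. For a non-empty finite union $S$ of members of some $\D_{n}$, let $L_{S} \cong L^{0}(\Gamma)$ be the group of maps equal to $e$ outside $S$, and let $X_{S}$ be its set of fixed points. By~\cite[Theorem~1.1]{PS}, $L_{S}$ is whirly amenable.

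Let $0<\eta<1$. By Lemma~\ref{lemma:continuity} there is $\delta>0$ such that $\|g\mu-\mu\| \leq \eta$ whenever $g \in L_{S}$ and $\lambda(S) \leq \delta$. For such $S$, the Koopman representation of $L_{S}$ on $L^{2}(\mu)$ moves the function $1$ by at most $\sqrt{\eta}$. Let $\rho$ be the element of least norm in the closed convex hull of the orbit of $1$. Then $\|\rho-1\|_{2}^{2} \leq \eta$, and the measure $\rho^{2}\mu$ is $L_{S}$-invariant. So $\rho$ vanishes almost everywhere outside $X_{S}$, and $\mu(X_{S}) \geq 1-\eta$.

Let $r_{n}(x)$ be the proportion of those $I \in \D_{n}$ for which $x \notin X_{I}$. For large $n$, take $S$ to be the union of $\lfloor 4^{n}\delta \rfloor$ independent uniformly chosen members of $\D_{n}$. Averaging over $S$ gives
\[
\int (1-r_{n})^{\lfloor 4^{n}\delta \rfloor}\,d\mu \geq 1-\eta .
\]
As $\eta$ was arbitrary, $r_{n} \to 0$ in measure. Hence the stabilizer of almost every point contains groups $L_{S}$ with $\lambda(S)$ arbitrarily close to $1$. Such a stabilizer is dense and closed, so it equals $L^{0}(\Gamma)$.
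\end{proof}

This argument does not apply to $G$, since a map with small support may have large Sobolev norm. We will use the following two tools instead.

\begin{thm}[\cite{LL}]\label{theorem:lasry.lions}
Let $F$ be a bounded uniformly continuous real-valued function on a real Hilbert space. For $\tau>0$, let
\[
F_{\tau}(v) \defeq \sup\nolimits_{w}\inf\nolimits_{w'}\left( F(w')+\tfrac{1}{2\tau}\|w'-w\|^{2}-\tfrac{1}{\tau}\|w-v\|^{2}\right).
\]
Then $\|F_{\tau}\|_{\infty} \leq \|F\|_{\infty}$, the function $F_{\tau}$ is Fr\'echet differentiable with $(2/\tau)$-Lipschitz derivative, and $F_{\tau} \to F$ uniformly as $\tau \to 0$.
\end{thm}

\begin{lem}\label{lemma:circle}
Let $F$ be a real-valued $C^{1}$-function and $h \geq 0$ a Lipschitz function on $\mathbb{R}/2\pi\mathbb{Z}$. With respect to the Haar probability measure,
\[
\left| \int F'h^{2} \right| \leq 2\pi\,\|F'h\|_{2}\,\|h'\|_{2}.
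\]
\end{lem}

\begin{proof}
Let $a \defeq \min h$. Since $\int F'=0$, we have $\int F'h^{2}=\int F'(h^{2}-a^{2})$. It remains to note that $0 \leq h^{2}-a^{2} \leq 2h(h-a) \leq 2\pi h\|h'\|_{1}$.
\end{proof}

\begin{prop}\label{proposition:rigidity}
Suppose that $s \leq 1/4$. Then every quasi-invariant regular Borel probability measure $\mu$ on a compact $G$-space $X$ is supported on the set of fixed points.
\end{prop}

\begin{proof}
We may assume that $X$ is metrizable. Fix an element $Y$ of the Lie algebra of $K$ with $\exp(2\pi Y)=1$. Let $\mathscr{H}$ be the Hilbert space of real-valued functions $v$ with $\|v\|_{s}<\infty$, and let $V_{n} \subseteq \mathscr{H}$ be the space of step functions of level $n$. By~\eqref{eq:kernel}, $\|\exp(vY)-1\|_{s} \leq |Y|\,\|v\|_{s}$. So $v \cdot x \defeq \exp(vY)x$ defines a continuous action of $\mathscr{H}$ on $X$. The subgroup $V_{n}$ acts through the torus $T_{n} \defeq (\mathbb{R}/2\pi\mathbb{Z})^{\D_{n}}$.

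\emph{Step 1: a smooth function.} Let $f_{0} \in \mathrm{C}(X,\mathbb{R})$ and $\tau>0$. Define
\[
f(x) \defeq \sup\nolimits_{w \in \mathscr{H}}\inf\nolimits_{w' \in \mathscr{H}}\left( f_{0}(w' \cdot x)+\tfrac{1}{2\tau}\|w'-w\|_{s}^{2}-\tfrac{1}{\tau}\|w\|_{s}^{2}\right).
\]
Both $w$ and $w'$ may be restricted to a countable dense set, so $f$ is Borel. For each $x$, the function $v \mapsto f(v \cdot x)$ is the regularization from Theorem~\ref{theorem:lasry.lions} of the bounded uniformly continuous function $v \mapsto f_{0}(v \cdot x)$. Let $Df(x) \in \mathscr{H}'$ be its derivative at $0$. A bounded function with Lipschitz derivative has bounded derivative, so there is $L<\infty$ with
\[
\|Df(x)\| \leq L, \qquad \|Df(v \cdot x)-Df(x)\| \leq L\|v\|_{s} \qquad (x \in X,\ v \in \mathscr{H}).
\]
For $I \in \D_{n}$, let $\partial_{I}$ denote differentiation along the flow $(\theta,x) \mapsto (\theta\mathbf{1}_{I}) \cdot x$. Thus $\partial_{I}f(x)=Df(x)(\mathbf{1}_{I})$.

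Consider the seminorms $\alpha_{n}(\ell) \defeq q^{-n}\sup\{\ell(v) \mid v \in V_{n},\ \|v\|_{2} \leq 1\}$ on $\mathscr{H}'$. By~\eqref{eq:bernstein}, $\alpha_{n}(\ell) \leq C\|\ell\|$. Clearly $\alpha_{n}(\ell) \to 0$ if $\ell$ is continuous for the $L^{2}$-norm. Such functionals are dense in $\mathscr{H}'$, so $\alpha_{n}(\ell) \to 0$ for all $\ell$. Hence the Borel functions
\begin{equation}\label{eq:gamma}
\gamma_{n}(x) \defeq \alpha_{n}(Df(x)) = (2/q)^{n}\Bigl(\sum\nolimits_{I \in \D_{n}}|\partial_{I}f(x)|^{2}\Bigr)^{1/2}
\end{equation}
satisfy
\begin{equation}\label{eq:gamma.properties}
\gamma_{n}(x) \to 0, \qquad |\gamma_{n}(v \cdot x)-\gamma_{n}(x)| \leq CL\|v\|_{s} \qquad (x \in X,\ v \in \mathscr{H}).
\end{equation}
Fix $j \geq 0$, $J \in \D_{j}$ and a probability measure $\nu \ll \mu$. We claim that
\begin{equation}\tag{$\ast$}\label{claim}
\int \partial_{J}f \, d\nu = 0 .
\end{equation}

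\emph{Step 2: a smooth density.} Let $\eta>0$. For $\epsilon>0$, let $v_{n}$ be the random element of $V_{n}$ whose values are independent centred Gaussian variables with standard deviation $\epsilon q^{-n}$. By~\eqref{eq:bernstein}, $\mathbb{E}\|v_{n}\|_{s}^{2} \leq C\epsilon^{2}$. By Lemma~\ref{lemma:continuity} and Chebyshev's inequality, we can fix $\epsilon$ so that
\begin{equation}\label{eq:epsilon}
\mathbb{E}\,\|v_{n} \cdot \nu-\nu\|^{1/2} \leq \eta \qquad \text{for all } n .
\end{equation}

Let $n \geq j$ and let $\mu_{n}$ be the average of the $T_{n}$-translates of $\mu$. This measure is $T_{n}$-invariant, and $\nu \ll \mu \ll \mu_{n}$ by quasi-invariance. In Steps~2 and~3, norms of functions on $X$ refer to $\mu_{n}$. Put
\[
\rho \defeq (d\nu/d\mu_{n})^{1/2}, \qquad \zeta(x) \defeq \mathbb{E}\,\rho(v_{n} \cdot x).
\]
Then $\zeta \geq 0$ and $\|\zeta\|_{2} \leq 1$. For $v \in V_{n}$ we have
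\[
\int |\rho(v \cdot x)-\rho(x)|^{2}\,d\mu_{n}(x) \leq \int |\rho(v \cdot x)^{2}-\rho(x)^{2}|\,d\mu_{n}(x) = \|v \cdot \nu-\nu\| ,
\]
so $\|\zeta-\rho\|_{2} \leq \eta$ by~\eqref{eq:epsilon}. For $\mu_{n}$-almost every $x$, the function $\theta \mapsto \rho(\theta \cdot x)$ is square integrable on $T_{n}$. The function $\theta \mapsto \zeta(\theta \cdot x)$ arises from it by multiplying the Fourier coefficient at $k \in \mathbb{Z}^{\D_{n}}$ by $\exp(-\epsilon^{2}q^{-2n}|k|^{2}/2)$. It is therefore smooth, and Parseval's identity, integrated over $x$, gives
\[
\sum\nolimits_{I \in \D_{n}}\|\partial_{I}\zeta\|_{2}^{2} \leq \sup\nolimits_{r \geq 0}\, r\exp(-\epsilon^{2}q^{-2n}r) \leq \epsilon^{-2}q^{2n}.
\]

Now let $\delta>0$, and set $\chi \defeq \max\{0,1-\gamma_{n}/\delta\}$ and $h \defeq \chi\zeta$. By~\eqref{eq:gamma.properties} and~\eqref{eq:bernstein}, each function $\theta \mapsto \chi(\theta \cdot x)$ is Lipschitz for the Euclidean metric of $T_{n}$, with constant $CL(q/2)^{n}/\delta$. By Rademacher's theorem, this constant bounds $(\sum_{I}|\partial_{I}\chi|^{2})^{1/2}$ almost everywhere. Hence, for all large $n$,
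\begin{equation}\label{eq:energy}
\Bigl(\sum\nolimits_{I \in \D_{n}}\|\partial_{I}h\|_{2}^{2}\Bigr)^{1/2} \leq \frac{q^{n}}{\epsilon}+\frac{CL(q/2)^{n}}{\delta} \leq \frac{2q^{n}}{\epsilon}.
\end{equation}
Also, by~\eqref{eq:gamma.properties} and dominated convergence, for all large $n$,
\[
\|h-\rho\|_{2} \leq \|\zeta-\rho\|_{2}+\Bigl(\int \min\{1,\gamma_{n}/\delta\}^{2}\,d\nu\Bigr)^{1/2} \leq 2\eta ,
\]
and so $\|h^{2}-\rho^{2}\|_{1} \leq 4\eta$.

\emph{Step 3: proof of~\eqref{claim}.} For $I \in \D_{n}$, apply Lemma~\ref{lemma:circle} to $f$ and $h$ along the circle $\theta \mapsto (\theta\mathbf{1}_{I}) \cdot x$, and integrate over $x$. By the invariance of $\mu_{n}$ and the Cauchy--Schwarz inequality,
\[
\left|\int (\partial_{I}f)h^{2}\,d\mu_{n}\right| \leq 2\pi\,\|h\,\partial_{I}f\|_{2}\,\|\partial_{I}h\|_{2}.
\]
Since $h$ vanishes wherever $\gamma_{n} \geq \delta$, it follows from~\eqref{eq:gamma} that $\sum_{I}\|h\,\partial_{I}f\|_{2}^{2} \leq \delta^{2}(q/2)^{2n}$. We sum over $I \subseteq J$ and use~\eqref{eq:energy} to obtain, for large $n$,
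\[
\left|\int (\partial_{J}f)h^{2}\,d\mu_{n}\right| \leq \frac{4\pi\delta}{\epsilon}\left(\frac{q^{2}}{2}\right)^{n} \leq \frac{4\pi\delta}{\epsilon}.
\]
The last inequality is where $s \leq 1/4$ is used. Consequently,
\[
\left|\int \partial_{J}f\,d\nu\right| \leq \frac{4\pi\delta}{\epsilon}+4\eta L\|\mathbf{1}_{J}\|_{s}.
\]
As $\epsilon$ does not depend on $\delta$, we may let $\delta \to 0$ and then $\eta \to 0$. This proves~\eqref{claim}.

\emph{Step 4: conclusion.} Since $\nu \ll \mu$ was arbitrary, $\partial_{J}f=0$ holds $\mu$-almost everywhere. By quasi-invariance and Fubini's theorem, $\theta \mapsto f((\theta\mathbf{1}_{J}) \cdot x)$ is constant for $\mu$-almost every $x$. Letting $\tau \to 0$ along a sequence, we get the same for $f_{0}$. As $f_{0}$ was an arbitrary continuous function, every point in the support of $\mu$ is fixed by all the elements $\exp(\theta\mathbf{1}_{J}Y)$. Each element of $K$ lies in a torus, so the union of the circle subgroups is dense in $K$. Therefore the stabilizer of such a point contains every $G_{n}$, and it equals $G$ by Lemma~\ref{lemma:density}.
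\end{proof}

\section{Proving Theorem~\ref{theorem:main}}\label{section:final}

In this section we construct the action required in~(4) and complete the proof of Theorem~\ref{theorem:main}. For the construction we assume that $s>1/4$, that is, $q^{2}>2$.

Let $A$ and $B$ be two copies of the Cantor space $\{0,1\}^{\{1,2,\ldots\}}$ with the uniform product measure. We identify the measure spaces $A \times B$ and $[0,1]$ by means of the map $(a,c) \mapsto \sum_{i}(2a_{i}+c_{i})4^{-i}$. The members of $\D_{n}$ are from now on the cylinders given by the first $n$ digits of $a$ and of $c$. Step functions thus become continuous functions on $A \times B$. Let $L^{0}(A,K)$ be the group of $K$-valued elements of $L^{2}(A,M)$, with the $L^{2}$-topology.

\begin{lem}\label{lemma:trace}
There are homomorphisms $R_{c} \colon G \to L^{0}(A,K)$ $(c \in B)$ such that
\begin{enumerate}
\item[$(1)$] the map $(c,g) \mapsto R_{c}g$ is continuous,
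\item[$(2)$] $R_{c}g=g(\cdot,c)$ for every step function $g \in G$ and every $c \in B$,
\item[$(3)$] if $R_{c}g=1$ for a dense set of $c \in B$, then $g=1$.
\end{enumerate}
\end{lem}

\begin{proof}
A step function $f$ of level $n$ satisfies $\|f(\cdot,c)\|_{L^{2}(A)} \leq 2^{n/2}\|f\|_{2}$ for every $c \in B$. Hence, for an $M$-valued function $f$ with $\|f\|_{s}<\infty$,
\[
\|(E_{n}f-E_{n-1}f)(\cdot,c)\|_{L^{2}(A)} \leq 2^{n/2}\|f-E_{n-1}f\|_{2} \leq 2^{n/2}q^{1-n}[f].
\]
Since $q^{2}>2$, the limit $R_{c}f \defeq \lim_{n}(E_{n}f)(\cdot,c)$ exists in $L^{2}(A,M)$, uniformly in $c$. It is linear in $f$ and continuous in $c$, and $\|R_{c}f\|_{L^{2}(A)} \leq C\|f\|_{s}$. This gives~(1), and~(2) is clear. On the dense subgroup of step functions in $G$, the map $R_{c}$ is multiplicative and takes values in $L^{0}(A,K)$. By continuity the same holds on $G$. Finally, $R_{c}g=g(\cdot,c)$ for almost every $c$, because $E_{n}g \to g$ in $L^{2}(A \times B)$. Together with~(1), this implies~(3).
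\end{proof}

Let $W$ be the closed ball of radius $\sqrt{N}$ in $L^{2}(A,M)$, with the weak topology. It is compact and metrizable, and it contains $L^{0}(A,K)$. Left multiplication is a strongly continuous unitary representation of $L^{0}(A,K)$ on $L^{2}(A,M)$, so it induces a continuous action on $W$. By Lemma~\ref{lemma:trace},
\[
g(c,u) \defeq (c,(R_{c}g)u)
\]
defines a continuous action of $G$ on $B \times W$. Our compact metrizable $G$-space is the hyperspace $X$ of non-empty closed subsets of $B \times W$, with the Vietoris topology.

Let $\Omega \defeq \prod_{n \geq 0}G_{n}$ and define $Z \colon \Omega \to X$ by
\[
Z(x) \defeq \bigcap\nolimits_{m \geq 0}\overline{\{(c,x_{n}(\cdot,c)) \mid c \in B,\ n \geq m\}} .
\]
Thus $Z(x)$ consists of the limits of sequences $(c^{(i)},x_{n_{i}}(\cdot,c^{(i)}))$ with $n_{i} \to \infty$. The map $Z$ is Borel, being an iterated pointwise limit of the continuous maps $x \mapsto \bigcup_{n=m}^{l}x_{n}(B \times \{1\})$. By joint continuity of the action on $B \times W$,
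\begin{equation}\label{eq:equivariance}
Z((g_{n}x_{n})_{n})=gZ(x) \quad \text{whenever } g_{n} \in G_{n} \text{ and } g_{n} \to g \text{ in } G.
\end{equation}

The measure on $X$ will be the image under $Z$ of a mixture of random walks. For $\beta \geq 0$, let $p_{\beta}$ be the probability measure on $K$ with density proportional to $\exp(-\beta|z-1|^{2})$. In particular, $p_{0}$ is the Haar measure. We write $\KL(\cdot \,\|\, \cdot)$ for relative entropy.

\begin{lem}\label{lemma:entropy}
For all $y \in K$, $\beta \geq 0$ and $n \geq 1$,
\[
\KL(yp_{\beta} \,\|\, p_{\beta}) \leq \beta|y-1|^{2}, \qquad \int |z-1| \, dp_{n^{7}}(z) \leq Cn^{-3}.
\]
\end{lem}

\begin{proof}
Since $p_{\beta}$ is invariant under inversion, $Q \defeq \int z \, dp_{\beta}(z)$ is a self-adjoint contraction. Using $|z-1|^{2}=2N-2\re\tr z$ for $z \in K$, we get
\begin{align*}
\KL(yp_{\beta} \,\|\, p_{\beta}) &= \beta\int \left(|yz-1|^{2}-|z-1|^{2}\right)dp_{\beta}(z) = 2\beta\re\tr((1-y)Q) \\
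&= \beta\tr((1-y)^{\ast}(1-y)Q) \leq \beta|y-1|^{2}.
\end{align*}
For $0<r\leq 1$, the $r$-ball around $1$ in $K$ has Haar measure at least $r^{\dim K}/C$. Hence
\[
p_{\beta}(\{z \mid |z-1|>2r\}) \leq Cr^{-\dim K}\exp(-3\beta r^{2}).
\]
Taking $\beta=n^{7}$ and $r=n^{-3}$ gives the second estimate.
\end{proof}

Let $b \in B$ and $n \geq 1$. We call a cylinder $I \in \D_{n}$ with digits $(a_{i},c_{i})_{i \leq n}$ \emph{$b$-active} if
\[
c_{i}=b_{i} \quad \text{for all } i \text{ with } \sqrt{n} \leq i \leq n .
\]
The single member of $\D_{0}$ is not active. Choose random elements $\xi_{n} \in G_{n}$ $(n \geq 0)$ such that all the values $\xi_{n}(I)$ $(n \geq 0,\ I \in \D_{n})$ are independent, with law $p_{n^{7}}$ if $I$ is $b$-active and law $p_{0}$ otherwise. Let $\mathbb{P}_{b}$ be the law on $\Omega$ of the sequence
\[
x_{n} \defeq \xi_{0}\xi_{1}\cdots\xi_{n} \qquad (n \geq 0).
\]
Finally, define Borel probability measures on $X$ by
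\[
\mu_{b} \defeq Z_{\ast}\mathbb{P}_{b}, \qquad \mu \defeq \int_{B}\mu_{b}\,db .
\]

The next lemma is the heart of the construction. Its point is that a given cylinder is unlikely to be active.

\begin{lem}\label{lemma:quasi.invariance}
The measure $\mu$ is quasi-invariant.
\end{lem}

\begin{proof}
Let $g \in G$, choose $(g_{n})$ as in Lemma~\ref{lemma:density}, and define $T \colon \Omega \to \Omega$ by $Tx \defeq (g_{n}x_{n})_{n}$. Suppose that $x$ has law $\mathbb{P}_{b}$. Then $g_{0}x_{0}$ has the same law as $x_{0}$, and the increments of $Tx$ are
\[
(g_{n-1}x_{n-1})^{-1}g_{n}x_{n}=y_{n}\xi_{n}, \qquad \text{where } y_{n} \defeq x_{n-1}^{-1}g_{n-1}^{-1}g_{n}x_{n-1}.
\]
The element $y_{n} \in G_{n}$ is determined by the past, and $|y_{n}-1|=|g_{n}-g_{n-1}|$ pointwise. The chain rule for relative entropy and Lemma~\ref{lemma:entropy} give
\[
\KL(T_{\ast}\mathbb{P}_{b} \,\|\, \mathbb{P}_{b}) \leq \sum_{n \geq 1}n^{7}\sum_{\substack{I \in \D_{n} \\ I \ b\text{-active}}}|g_{n}(I)-g_{n-1}(I)|^{2}.
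\]
A fixed $I \in \D_{n}$ is $b$-active for a set of $b$ of measure at most $2^{\sqrt{n}-n}$. So the integral of the right-hand side over $b$ is at most
\[
\sum\nolimits_{n \geq 1}n^{7}\,2^{\sqrt{n}-n}\,4^{n}\,\|g_{n}-g_{n-1}\|_{2}^{2} \leq C\sum\nolimits_{n \geq 1}q^{2n}\|g_{n}-g_{n-1}\|_{2}^{2}<\infty ,
\]
where we have used $q^{2}>2$ for the second time. Hence $T_{\ast}\mathbb{P}_{b} \ll \mathbb{P}_{b}$ for almost every $b$. For these $b$, equation~\eqref{eq:equivariance} yields $g\mu_{b}=Z_{\ast}T_{\ast}\mathbb{P}_{b} \ll \mu_{b}$. Therefore $g\mu \ll \mu$. Since this also applies to $g^{-1}$, the two measures are equivalent.
\end{proof}

The digits before position $\sqrt{n}$ were ignored in the definition of active cylinders in order to obtain the following.

\begin{lem}\label{lemma:ergodic}
The measure $\mu$ is ergodic.
\end{lem}

\begin{proof}
Let $S \subseteq X$ be a Borel set with $\mu(gS \mathbin{\triangle} S)=0$ for all $g \in G$. The Borel set
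\[
S_{n} \defeq \{F \in X \mid gF \in S \text{ for } m_{n}\text{-almost every } g \in G_{n}\}
\]
is $G_{n}$-invariant, and $\mu(S_{n} \mathbin{\triangle} S)=0$ by Fubini's theorem. Replacing $S$ by $\liminf S_{n}$, we may assume that $S$ is invariant under every $G_{n}$.

Altering $\xi_{0},\ldots,\xi_{m}$ multiplies all $x_{n}$ with $n \geq m$ on the left by one and the same element of $G_{m}$. By~\eqref{eq:equivariance}, this does not affect the event $Z(x) \in S$. Kolmogorov's zero--one law shows that $\mu_{b}(S) \in \{0,1\}$ for every $b \in B$.

If $b$ and $b'$ differ in only finitely many digits, then for large $n$ they have the same active cylinders in $\D_{n}$. As the measures $p_{\beta}$ are mutually equivalent, so are $\mathbb{P}_{b}$ and $\mathbb{P}_{b'}$. Hence $\mu_{b}(S)=\mu_{b'}(S)$. By a second application of the zero--one law, $b \mapsto \mu_{b}(S)$ is constant almost everywhere. Thus $\mu(S) \in \{0,1\}$.
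\end{proof}

It remains to see that the random set $Z(x)$ is actually moved by the group.

\begin{lem}\label{lemma:free}
With respect to $\mu$, almost every point of $X$ has trivial stabilizer.
\end{lem}

\begin{proof}
The points with non-trivial stabilizer form an analytic, hence universally measurable, set. So it suffices to fix $b \in B$ and to show that $Z(x)$ has trivial stabilizer for $\mathbb{P}_{b}$-almost every $x$.

Let $B_{0} \defeq \{b\}$. For $k \geq 1$, let $B_{k}$ be the set of those $c \in B$ whose last disagreement with $b$ occurs at position $k$. Then $|B_{k}| \leq 2^{k}$, and $B_{\infty} \defeq \bigcup_{k}B_{k}$ is countable and dense in $B$.

If $c \in B_{k}$ and $n>k^{2}$, then every member of $\D_{n}$ meeting $A \times \{c\}$ is $b$-active. Since $|x_{n}-x_{n-1}|=|\xi_{n}-1|$, Lemma~\ref{lemma:entropy} gives
\begin{equation}\label{eq:increments}
\mathbb{E}\,\|x_{n}(\cdot,c)-x_{n-1}(\cdot,c)\|_{L^{1}(A)} \leq Cn^{-3} \qquad (c \in B_{k},\ n>k^{2}).
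\end{equation}
Hence, almost surely, for every $c \in B_{\infty}$ the uniformly bounded sequence $x_{n}(\cdot,c)$ converges in $L^{1}$, and thus in $L^{2}$, to some $u_{c} \in L^{0}(A,K)$. In particular, $(c,u_{c}) \in Z(x)$. Moreover, the sum of the bounds in~\eqref{eq:increments} over all $k \geq 5$, $c \in B_{k}$ and $n>2^{k}$ is finite. So, almost surely,
\begin{equation}\label{eq:late}
\max_{c \in B_{k}}\,\sup_{n \geq 2^{k}}\|x_{n}(\cdot,c)-x_{2^{k}}(\cdot,c)\|_{L^{1}(A)} \to 0 \qquad (k \to \infty).
\end{equation}

Next let $1 \leq k \leq n$ and $c \in B_{k}$, and let $\psi \colon A \to M$ be measurable with $|\psi| \leq 1$. None of the $2^{k}$ cylinders $I \in \D_{k}$ meeting $A \times \{c\}$ is $b$-active, because $c_{k} \neq b_{k}$. Condition on all the independent variables except for the corresponding values $\xi_{k}(I)$. Then $\re\langle x_{n}(\cdot,c),\psi\rangle$ is a sum of $2^{k}$ independent terms, one for each such $I$. The term belonging to $I$ is bounded by $2^{-k}\sqrt{N}$. It is a real-linear function of $\xi_{k}(I)$, so it has mean zero, as $\int_{K}z\,dz=0$. By Hoeffding's inequality,
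\[
\mathbb{P}_{b}\bigl(|\re\langle x_{n}(\cdot,c),\psi\rangle|>\eta\bigr) \leq 2\exp\bigl(-2^{k}\eta^{2}/(2N)\bigr) \qquad (\eta>0).
\]
These bounds have a finite sum over all $k \geq 1$, $c \in B_{k}$ and $k \leq n \leq 2^{k}$. By the Borel--Cantelli lemma and~\eqref{eq:late}, almost surely
\begin{equation}\label{eq:weak}
\max_{c \in B_{k}}\,\sup_{n \geq k}|\re\langle x_{n}(\cdot,c),\psi\rangle| \to 0 \qquad (k \to \infty).
\end{equation}
By scaling and separability, almost surely~\eqref{eq:weak} holds for all $\psi \in L^{2}(A,M)$ at once.

Fix $x \in \Omega$ with all of these almost sure properties. We claim that
\begin{equation}\tag{$\ast\ast$}\label{fibre}
c \in B_{\infty},\ (c,u) \in Z(x) \quad \Longrightarrow \quad u \in \{u_{c},0\}.
\end{equation}
Indeed, let $(c^{(i)},x_{n_{i}}(\cdot,c^{(i)})) \to (c,u)$ with $n_{i} \to \infty$. Replace the digits of $c^{(i)}$ beyond position $n_{i}$ by those of $b$. This changes neither $x_{n_{i}}(\cdot,c^{(i)})$ nor the limit, and now $c^{(i)} \in B_{k_{i}}$ for some $k_{i} \leq n_{i}$. After passing to a subsequence, either $k_{i} \to \infty$ or $k_{i}$ is constant. In the first case $u=0$ by~\eqref{eq:weak}. In the second case the $c^{(i)}$ lie in a finite set, so $c^{(i)}=c$ eventually, and $u=u_{c}$. This proves~\eqref{fibre}.

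Suppose that $g \in G$ satisfies $gZ(x)=Z(x)$. For $c \in B_{\infty}$ we have $(c,(R_{c}g)u_{c}) \in Z(x)$, and $(R_{c}g)u_{c}$ is $K$-valued, hence non-zero. By~\eqref{fibre}, $(R_{c}g)u_{c}=u_{c}$, that is, $R_{c}g=1$. Since $B_{\infty}$ is dense, Lemma~\ref{lemma:trace} shows that $g=1$.
\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{proposition:levy}, $H^{s}(K)$ is a L\'evy group.

(1)$\Longrightarrow$(4). This is the content of Lemmas~\ref{lemma:quasi.invariance}, \ref{lemma:ergodic} and~\ref{lemma:free}.

(4)$\Longrightarrow$(3). This is immediate, as the group is non-trivial.

(3)$\Longrightarrow$(2). By a theorem of Becker and Kechris~\cite[Theorem~2.6.6]{BK}, a standard Borel space with a Borel action of a Polish group $P$ admits an equivariant Borel embedding into a compact metrizable $P$-space. The image of the given measure under such an embedding is as required.

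(2)$\Longrightarrow$(1). This is Proposition~\ref{proposition:rigidity}.
\end{proof}

We end with a question about the remaining critical exponent.

\begin{question}
For $1/2<s<1$, evaluation at a point is a continuous homomorphism of $H^{s}(K)$ onto $K$, so $H^{s}(K)$ is not extremely amenable. For $s=1/2$ there is no such evaluation, but non-constant step functions do not belong to the group either, and the proof of Proposition~\ref{proposition:levy} breaks down. Is $H^{1/2}(K)$ extremely amenable when $K$ is simply connected?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} N.~Avraham-Re'em and E.~Roy, \emph{Poissonian actions of Polish groups}, arXiv preprint, 2024.

\bibitem{BK} H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres and L.~J.~Schulman, \emph{Broadcasting on trees and the Ising model}, Ann. Appl. Probab. 10 (2000), 410--433.

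\bibitem{glasner} E.~Glasner, \emph{On minimal actions of Polish groups}, Topology Appl. 85 (1998), 119--125.

\bibitem{GTW} E.~Glasner, B.~Tsirelson and B.~Weiss, \emph{The automorphism group of the Gaussian measure cannot act pointwise}, Israel J. Math. 148 (2005), 305--329.

\bibitem{GM} M.~Gromov and V.~D.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.

\bibitem{HL} F.~Hoareau and F.~Le~Ma\^itre, \emph{Spatial models for boolean actions in the infinite measure-preserving setup}, arXiv preprint, 2024.

\bibitem{HS} Y.~H\"oll and F.~M.~Schneider, \emph{Whirliness beyond amenability}, arXiv:2608.11662.

\bibitem{JW} A.~Jonsson and H.~Wallin, \emph{Function spaces on subsets of $\mathbb{R}^{n}$}, Math. Rep. 2 (1984), no.~1.

\bibitem{kakutani} S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

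\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Math. Surveys Monogr. 89, American Mathematical Society, 2001.

\bibitem{PeSt} R.~Pemantle and J.~E.~Steif, \emph{Robust phase transitions for Heisenberg and other models on general trees}, Ann. Probab. 27 (1999), 876--912.

\bibitem{pestov10} V.~G.~Pestov, \emph{Concentration of measure and whirly actions of Polish groups}, in: Probabilistic approach to geometry, Adv. Stud. Pure Math. 57, Math. Soc. Japan, 2010, 383--403.

\bibitem{pestov23} V.~G.~Pestov, \emph{Amenability of finite energy path and loop groups}, arXiv:2307.00403.

\bibitem{PS} V.~G.~Pestov and F.~M.~Schneider, \emph{On amenability and groups of measurable maps}, J. Funct. Anal. 273 (2017), 3859--3874.

\end{thebibliography}

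\end{document}
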